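# Rotate and divide: an elementary proof of the Jury–Martin Smirnov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin proved that every function $h$ in a normalized complete Pick space is a quotient $b/a$, where $(a,b)$ is a contractive column multiplier, $a$ is outer, and $1/a$ lies in the space with $\|1/a\|^2\le 1+\|h\|^2$. The known proofs lift to the full Fock space and use the noncommutative Beurling theorem. We give a short proof inside the given space, using only the formula for the kernel, the Cauchy–Schwarz inequality and weak compactness. Separately, we give a self-contained proof of their Fock space theorem and correct its uniqueness clause.

## 1. Introduction

Let $1\le d\le\infty$, and let $u=(u_j)$ map a nonempty set $\Omega$ into the open unit ball of $\mathbb C^d$ (of $\ell^2$ if $d=\infty$). Let $\mathcal H$ be the Hilbert function space with kernel
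$$
k_y(x)=k(x,y)=\frac1{1-\sum_j u_j(x)\overline{u_j(y)}} .
$$
Taking $u(z)=z$ gives the Drury–Arveson space $H^2_d$. A multiplier $a$ is *outer* if $a\mathcal H$ is dense in $\mathcal H$.

Here is the main theorem of Jury and Martin, together with their extensions to sequences and to all such kernels [JM1, Theorem 1.1, Corollaries 3.3 and 3.4].

**Theorem A.** *Let $(h_i)$ be a finite or infinite sequence in $\mathcal H$ with $\sum_i\|h_i\|^2<\infty$. There are multipliers $a,b_1,b_2,\dots$ of $\mathcal H$ such that*

1. *$a$ is outer;*
2. *$h_i=b_i/a$ for every $i$;*
3. *$\|ap\|^2+\sum_i\|b_ip\|^2\le\|p\|^2$ for every $p\in\mathcal H$;*
4. *$1/a\in\mathcal H$ and $\|1/a\|^2=1+\sum_i\|h_i\|^2$.*

In [JM1], part 4 is stated with $\le$. Equality is then automatic.

### Previous proofs

For the Hardy space, the theorem follows from classical inner–outer factorization; see Sarason [S]. Representations satisfying parts 1–3 are due to Alpay, Bolotnikov and Kaptanoğlu [ABK] for $H^2_d$, and to Aleman, Hartz, McCarthy and Richter [AHMR1, AHMR2] in general. Those constructions do not give part 4.

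The proof in [JM1] lifts $h$ to the Fock space and applies the noncommutative Beurling theorem of Popescu and Davidson–Pitts (see [AP, DP]) to the graph of an unbounded multiplication operator.

The simplest earlier route I know is to apply [JM2, Theorem 1.1] to the column $(1,h_1,h_2,\dots)$. This avoids unbounded operators. It still requires extending to $H^2_d$, lifting to the Fock space, computing a wandering subspace, applying the noncommutative Beurling theorem, and descending again. The factors are characterized intrinsically in [AHMR3], but their existence there also comes from the Fock space.

### What is new

**The proof of Theorem A in Section 2 is new, and that section is complete by itself.** It uses no extension or lifting, no noncommuting variables, and no invariant subspace, realization or interpolation theorem.

We rotate a column so that all entries but the first vanish at the origin, divide those entries by the row $u$, and repeat. Each step preserves the norm of the column and can only increase its length at each point. These lengths are bounded, and the resulting telescoping sum forces everything except the first entry to tend to zero pointwise.

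Alternating a rotation with a shift is the pattern of the generalized Schur algorithm; see [SK]. A different Schur algorithm, which takes the Jury–Martin factorization as an input, appears in Hartz's proof of the column–row property [H]. Our division step is the standard solution of Gleason's problem. The contribution here is the observation that the pointwise inequality (2) below turns this iteration into a proof of Theorem A.

The rest of the paper is independent of Section 2 and concerns the companion result [JM1, Theorem 1.4] on the Fock space. Section 3 proves it directly, with a normalization added to its uniqueness clause. The appendix shows that the clause is false without such a normalization.

## 2. Proof of Theorem A

A *column* is a finite or countable family $F=(f_i)$ in $\mathcal H$ with $\|F\|^2=\sum_i\|f_i\|^2<\infty$. Write $|F(x)|$ for the $\ell^2$ norm of its value at $x$, so that
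$$
|F(x)|^2\le k(x,x)\|F\|^2. \tag{1}
$$
A *contractive multiplier* is a matrix function $\Phi$, possibly of infinite size, with $\|\Phi F\|\le\|F\|$ for all columns $F$ of the appropriate size. It satisfies $\|\Phi(x)\|\le1$, because the adjoint of multiplication by $\Phi$ sends $k_x\xi$ to $k_x\Phi(x)^*\xi$.

We first record the standard facts about the kernel. In $H^2_d$, the number $\langle r,1\rangle$ below is just $r(0)$.

**Lemma 1.**

(a) *$1\in\mathcal H$, and the row $u$ is a contractive multiplier.*

(b) *If $r\in\mathcal H$ and $\langle r,1\rangle=0$, then $r=\sum_j u_js_j$ with $\sum_j\|s_j\|^2=\|r\|^2$.*

(c) *Each $k_y$ is a multiplier.*

*Proof.* The identity $k(x,y)=1+\sum_j u_j(x)\overline{u_j(y)}k(x,y)$ says that
$$
Vk_y=\bigl(1,\ (\overline{u_j(y)}\,k_y)_j\bigr)
$$
defines an isometry $V:\mathcal H\to\mathbb C\oplus\bigoplus_j\mathcal H$. Pairing with $k_y$ gives $V^*(c,s)=c+\sum_j u_js_j$, which proves (a).

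For (b), the first coordinate of $Vr$ is $\langle r,V^*(1,0)\rangle=\langle r,1\rangle=0$. So $Vr=(0,s)$ with $\|s\|=\|r\|$, and $r=V^*Vr=\sum_j u_js_j$.

By (a), $\sum_j\overline{u_j(y)}u_j$ has multiplier norm at most $|u(y)|<1$. The geometric series gives (c). ∎

The next statement is [JM2, Theorem 1.1] without the cyclicity of $g$, which we do not need.

**Proposition 2.** *Every column $F$ can be written $F=\varphi g$, where $\varphi$ is a contractive column multiplier, $g\in\mathcal H$, and $\|g\|=\|F\|$.*

*Proof.* **Rotate.** Choose a constant unitary $U$ taking the vector $(\langle f_i,1\rangle)_i$ to a multiple of the first basis vector. Then $UF=(f,r)$, where $f$ is a single function and every entry $r_i$ of the column $r$ is orthogonal to $1$.

**Divide.** Write $r_i=\sum_j u_js_{ij}$ as in Lemma 1(b). List all the $s_{ij}$ in one column $s$, and put $F'=(f,s)$. Then
$$
\|F'\|=\|F\|,\qquad F=U^*\operatorname{diag}(1,u,u,\dots)\,F',
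$$
and the matrix in front of $F'$ is a contractive multiplier. By Cauchy–Schwarz, $|r(x)|\le|u(x)|\,|s(x)|$. Hence
$$
|F'(x)|^2-|F(x)|^2=|s(x)|^2-|r(x)|^2\ \ge\ \bigl(1-|u(x)|^2\bigr)|s(x)|^2. \tag{2}
$$

**Repeat.** Put $F_0=F$ and $F_n=(F_{n-1})'=(g_n,s_n)$, where $g_n$ is the first entry. Then $\|F_n\|=\|F\|$, and $F=\Phi_nF_n$ for a contractive multiplier $\Phi_n$. Summing (2) and using (1), we get
$$
\bigl(1-|u(x)|^2\bigr)\sum_{n=1}^N|s_n(x)|^2\le|F_N(x)|^2\le k(x,x)\|F\|^2
$$
for all $N$. Thus $|s_n(x)|\to0$ for every $x$. The first column $\varphi_n$ of $\Phi_n$ is a contractive multiplier, and
$$
|F(x)-\varphi_n(x)g_n(x)|=\left|\Phi_n(x)\binom{0}{s_n(x)}\right|\le|s_n(x)|\longrightarrow0. \tag{3}
$$

**Pass to the limit.** We have $\|g_n\|\le\|F\|$ and $\|\varphi_n\cdot1\|\le\|1\|$. Along a subsequence, $g_n\to g$ and $\varphi_n\to\varphi$ weakly, and hence pointwise in each entry. Then $\|g\|\le\|F\|$, and $F=\varphi g$ by (3).

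For $p\in\mathcal H$, the columns $\varphi_np$ lie in the weakly compact ball of radius $\|p\|$, and along the subsequence their only possible weak cluster point is $\varphi p$. So $\|\varphi p\|\le\|p\|$. Taking $p=g$ gives $\|F\|\le\|g\|$. ∎

*Proof of Theorem A.* Apply Proposition 2 to $F=(1,h_1,h_2,\dots)$ and write $\varphi=(a,b_1,b_2,\dots)$. Then $ag=1$ and $b_ig=h_i$, so parts 2–4 hold with $1/a=g$. By Lemma 1(c), every kernel function $k_y=a\cdot(k_yg)$ belongs to $a\mathcal H$. So $a$ is outer. ∎

## 3. The Fock space theorem

Consider formal series $F=\sum_\alpha F_\alpha X^\alpha$ in $d$ noncommuting letters $X_j$. Each coefficient of a product depends on only finitely many coefficients of the factors. A series with constant term $F_\varnothing\ne0$ has a formal inverse.

The Fock space $\mathcal F$ consists of the series with $\|F\|^2=\sum|F_\alpha|^2<\infty$. From now on, a *multiplier* is a series $A$ for which $p\mapsto Ap$ is bounded on $\mathcal F$. We identify $A$ with this operator and write $\|A\|_\infty$ for its norm. It is *inner* if it is isometric, and *outer* if it has dense range. A free holomorphic function $H$ on the free ball is *left Smirnov* if $HA=B$ for some multipliers $A,B$ with $A$ outer.

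These are the definitions of [JM1], under the standard dictionary [P]: multipliers are the bounded free holomorphic functions, products of series are pointwise products, and evaluation at a matrix point $X$ is continuous on $\mathcal F$. If $A$ is outer, choose $p_n$ with $Ap_n\to1$. Then $A(X)p_n(X)\to I$, so $A(X)$ is invertible. Thus $HA=B$ says exactly that $H(X)=B(X)A(X)^{-1}$ for all $X$.

Call $(A,B)$ an *inner–outer pair for $H$* if $A$ is outer, $B=HA$, and $\|Ap\|^2+\|Bp\|^2=\|p\|^2$ for all $p\in\mathcal F$.

**Theorem B.** *Let $H$ be free holomorphic and let $\mathcal D=\{F\in\mathcal F:HF\in\mathcal F\}$.*

1. *Multiplication by $H$ is closed on $\mathcal D$. The function $H$ is left Smirnov if and only if $\mathcal D$ is dense.*
2. *In that case $H$ has an inner–outer pair with $A\mathcal F=\mathcal D$, and such a pair is unique up to a unimodular constant. Every inner–outer pair for $H$ has the form $(A\Theta,B\Theta)$ with $\Theta$ inner.*
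3. *Every $H\in\mathcal F$ is left Smirnov, and then $A^{-1}\in\mathcal F$ with $\|A^{-1}\|^2=1+\|H\|^2$.*

The mechanism is the Wold decomposition, as in [JM1], but the case needed can be proved in a few lines.

Put $\|F\|_H^2=\|F\|^2+\|HF\|^2$. If $F_n\to F$ and $HF_n\to G$ in $\mathcal F$, comparing coefficients gives $HF=G$. So multiplication by $H$ is closed, and $(\mathcal D,\|\cdot\|_H)$ is a Hilbert space. Sorting words by their last letter gives
$$
\Bigl\|\sum_jF_jX_j\Bigr\|_H^2=\sum_j\|F_j\|_H^2
$$
for arbitrary series $F_j$, where both sides may be infinite. Hence the maps $F\mapsto FX_j$ are isometries of $\mathcal D$ with orthogonal ranges, and $\mathcal M=\mathcal D$ satisfies
$$
\{F\in\mathcal M:F_\varnothing=0\}=\bigoplus_j\mathcal MX_j. \tag{4}
$$

**Lemma 3.** *Suppose a closed subspace $\mathcal M$ of $(\mathcal D,\|\cdot\|_H)$ satisfies (4) and contains a series with nonzero constant term. Then, for some $A\in\mathcal M$, the map $p\mapsto Ap$ is a unitary from $\mathcal F$ onto $\mathcal M$.*

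*Proof.* Let $A\in\mathcal M$ be a unit vector orthogonal to the hyperplane (4). Iterating $\mathcal M=\mathbb CA\oplus\bigoplus_j\mathcal MX_j$ gives, for every $n$,
$$
\mathcal M=\bigoplus_{|\alpha|<n}\mathbb C\,AX^\alpha\ \oplus\ \bigoplus_{|\alpha|=n}\mathcal MX^\alpha .
$$
So the $AX^\alpha$ are orthonormal. An element of $\mathcal M$ orthogonal to all of them has no terms of degree below $n$, for every $n$, and is therefore zero. Thus $X^\alpha\mapsto AX^\alpha$ extends to a unitary. Comparing coefficients shows that it is $p\mapsto Ap$. ∎

*Proof of Theorem B.* If $HA=B$ with $A$ outer, then $\mathcal D\supset A\mathcal F$ is dense. Conversely, if $\mathcal D$ is dense, apply Lemma 3 to $\mathcal M=\mathcal D$ and put $B=HA$. This gives an inner–outer pair with $A\mathcal F=\mathcal D$.

For any inner–outer pair $(A_1,B_1)$, the map $p\mapsto A_1p$ is an isometry into $\mathcal D$. So $\Theta=A^{-1}A_1$ is inner, and $(A_1,B_1)=(A\Theta,B\Theta)$. If also $A_1\mathcal F=\mathcal D$, then $\Theta q=1$ for some $q\in\mathcal F$. Since $\|\Theta\|=\|q\|=1$ and $\Theta_\varnothing q_\varnothing=1$, the series $\Theta$ is a unimodular constant.

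If $H\in\mathcal F$, then $\mathcal D$ contains the polynomials and is dense. In particular $1=Ag$ for some $g\in\mathcal F$, and $\|g\|^2=\|1\|_H^2=1+\|H\|^2$. ∎

The same proof, with $\|F\|_H^2=\|F\|^2+\sum_i\|H_iF\|^2$, gives the version for sequences [JM1, Proposition 3.2].

**The uniqueness clause.** The June 2018 version of [JM1] asserts uniqueness without the condition $A\mathcal F=\mathcal D$. Its argument writes $A_1=\Theta A$ and concludes that $\Theta$ has dense range. The correct order is $A_1=A\Theta$. For $d=1$ the order is immaterial, so uniqueness holds as asserted. For every other $d$ it fails.

**Theorem C.** *For $2\le d\le\infty$, some $H\in\mathcal F$ has two inner–outer pairs that are not scalar multiples of each other.*

## Appendix. Proof of Theorem C

Nothing here is used in Theorems A or B. We will construct multipliers $C,G$ such that
$$
C^{-1}\in\mathcal F,\qquad CG\text{ is outer},\qquad G\text{ is not outer}. \tag{5}
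$$

### Why (5) suffices

Put $H=C^{-1}$, so that $\mathcal D=C\mathcal F$. The pair from Theorem B satisfies $B\mathcal F=H\mathcal D=\mathcal F$.

Let $\mathcal M$ be the closed span in $\mathcal D$ of the series $CGX^\alpha$. Then $\mathcal M=\mathbb C\,CG+\bigoplus_j\mathcal MX_j$ and $(CG)_\varnothing\ne0$, so (4) holds. Lemma 3 gives $A_1$ with $A_1\mathcal F=\mathcal M$, and this space is dense in $\mathcal F$ because $CG$ is outer. With $B_1=HA_1$ we obtain an inner–outer pair for which
$$
B_1\mathcal F=H\mathcal M\subset\overline{G\mathcal F}\ne\mathcal F .
$$
So the two pairs are not proportional.

It is enough to achieve (5) for $d=\infty$. For finite $d\ge2$, substitute $X_1^{n-1}X_2$ for $X_n$. Every word is uniquely a product of these words followed by a word that begins with none of them. Each substituted multiplier is therefore a direct sum of copies of the original one. The substitution also preserves products and $\ell^2$ norms, so it preserves (5).

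### Three facts

Let $d=\infty$ and put $\delta(G)=\operatorname{dist}(1,G\mathcal F)$. A multiplier $G$ is outer exactly when $\delta(G)=0$. We write $\|\cdot\|_2$ for the norm of $H^2(\mathbb D)$.

**(F1)** If $E\in\mathcal F$ does not involve the letter $Z$, then $\|EZp\|=\|E\|\,\|p\|$. To see this, split each word at its first $Z$.

**(F2)** An inner $W$ with $W_\varnothing=0$ is a unilateral shift of some multiplicity, since $\bigcap_nW^n\mathcal F=\{0\}$. Hence for $f\in H^\infty(\mathbb D)$, the series $f(W)$ is a multiplier of norm at most $\|f\|_\infty$, and it is inner if $f$ is. Moreover $\|f(W)q\|=\|f\|_2\|q\|$ whenever $q\perp W\mathcal F$, in particular for $q=1$.

**(F3)** If contractive multipliers $E_n$ converge to $E$ in $\mathcal F$, then $E$ is a contractive multiplier, and $E_n\to E$ and $E_n^*\to E^*$ strongly. It suffices to test on monomials.

### The perturbation step

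Call $(C,G)$ *admissible* if $C$ and $G$ are contractive multipliers in finitely many letters, with nonzero constant terms, and

- $\|C^{-1}\|<2$ and $\delta(G)>\frac12$;
- $G$ is a limit in $\mathcal F$ of contractive multipliers $E$, each in finitely many letters and with $\|E^{-1}\|_\infty<\infty$.

Let $\psi_t(z)=\exp\bigl(-t\frac{1+z}{1-z}\bigr)$ for $t>0$. The pair $(1,\psi_1(X_1))$ is admissible: we have $\delta(\psi_1(X_1))=\sqrt{1-e^{-2}}$, and we can take $E=\psi_1(\rho X_1)$ with $\rho\uparrow1$.

**Lemma 4.** *If $(C,G)$ is admissible and $\varepsilon>0$, there is an admissible $(C',G')$ with $\|C'-C\|+\|G'-G\|<\varepsilon$ and $\delta(C'G')<\varepsilon$.*

*Proof.* We choose, in this order, a small $t>0$, an approximant $E$ close to $G$, and a small $\eta>0$. Write $\psi=\psi_t=\lambda+z\chi$, where $\lambda=e^{-t}$ and $\|\chi\|_\infty\le2$.

Let $c\in H^\infty(\mathbb D)$ be the outer function with $c(0)>0$ whose boundary modulus is $\eta$ on an arc of normalized length $\eta^3$, and $1$ elsewhere. Put $v=c^{-2}/\|c^{-2}\|_2$. We have
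$$
c(0)=\eta^{\eta^3},\qquad \|1/c\|_2^2=1-\eta^3+\eta,\qquad \|c^{-2}\|_2^2\ge1/\eta .
$$
So, as $\eta\to0$,
$$
\|c-1\|_2\to0,\qquad\|1/c\|_2\to1,\qquad\|cv\|_2\to0. \tag{6}
$$
Take distinct letters $Y,Z$ occurring in neither $C$ nor $E$, and set
$$
V=\frac{EZ}{\|E\|},\qquad W=Z\,v(V)\,Y,\qquad C'=C\,c(V),\qquad G'=E\,\psi(W).
$$
By (F1) and (F2), $V$ and $W$ are inner. So $C'$ and $G'$ are contractive multipliers in finitely many letters, with nonzero constant terms. The multipliers $E\psi(\rho W)$, $\rho\uparrow1$, are approximants of the required kind for $G'$.

*Norm estimates.* The series $C^{-1}$ does not involve $Z$, so it is orthogonal to $V\mathcal F$. By (F2),
$$
\|C'^{-1}\|=\|1/c\|_2\|C^{-1}\|,\qquad \|C'-C\|\le\|c-1\|_2,\qquad \|G'-E\|\le\sqrt{2-2\lambda}.
$$
Our choices therefore make $\|C'^{-1}\|<2$ and $\|C'-C\|+\|G'-G\|<\varepsilon$.

*Lower bound for $\delta(G')$.* Let $Q$ be the orthogonal projection onto $Z\mathcal F$. As operators, $QE=E_\varnothing Q$ and $(I-Q)\psi(W)=\lambda(I-Q)$. Since $Q1=0$ and $\psi(W)$ is isometric, every $p\in\mathcal F$ satisfies
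$$
\|1-G'p\|\ge|E_\varnothing|\,\|Q\psi(W)p\|\ge\kappa\|p\|,\qquad \kappa=|E_\varnothing|\sqrt{1-\lambda^2}.
$$
Take a unit vector $\xi\perp G\mathcal F$ with $\langle1,\xi\rangle=\delta(G)$. Then
$$
\delta(G)=\langle1-G'p,\xi\rangle+\langle\psi(W)p,E^*\xi\rangle
\le\|1-G'p\|\Bigl(1+\frac{\|E^*\xi\|}{\kappa}\Bigr).
$$
As $E\to G$ with $t$ fixed, $\kappa$ has a positive limit, and $E^*\xi\to G^*\xi=0$ by (F3). So $\delta(G')>\frac12$ once $E$ is close enough to $G$, for every $\eta$.

*Upper bound for $\delta(C'G')$.* Since $EW=\|E\|\,V\,v(V)\,Y$,
$$
C'G'=\lambda C'E+\|E\|\,C\,V\,(cv)(V)\,Y\,\chi(W).
$$
By (F1) and (F2), the last term has multiplier norm at most $2\|cv\|_2$. Applying both sides to the vector $\lambda^{-1}E^{-1}C'^{-1}$ gives
$$
\delta(C'G')\le4\lambda^{-1}\|E^{-1}\|_\infty\|cv\|_2 .
$$
By (6), this is less than $\varepsilon$ for small $\eta$. ∎

### The limit

Start from an admissible pair $(C_0,G_0)$. Using Lemma 4, choose inductively admissible pairs $(C_n,G_n)$ and vectors $p_n\in\mathcal F$ with
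$$
\|C_n-C_{n-1}\|+\|G_n-G_{n-1}\|<2^{-n},\qquad \|C_nG_np_m-1\|<\frac1m\quad(1\le m\le n).
$$
The inequalities with $m<n$ survive a sufficiently small step, by (F3).

The limits $C,G$ are contractive multipliers. By (F3), $\|CGp_m-1\|\le1/m$ for all $m$, and $\|Gp-1\|\ge\frac12$ for all $p\in\mathcal F$. Thus $CG$ is outer and $G$ is not. Finally, a weak cluster point $H$ of the bounded sequence $C_n^{-1}$ satisfies $CH=1$, by comparison of coefficients. So $C^{-1}\in\mathcal F$. This proves (5) and Theorem C. ∎
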